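\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref,mathrsfs}
\usepackage{aliascnt}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{xcolor}
\definecolor{dblue}{rgb}{0,0,0.70}
\hypersetup{unicode=true,colorlinks=true,citecolor=dblue,linkcolor=dblue,anchorcolor=dblue}

\newtheorem{theorem}{Theorem}[section]
\newaliascnt{lemma}{theorem}
\newtheorem{lemma}[lemma]{Lemma}
\aliascntresetthe{lemma}
\newaliascnt{proposition}{theorem}
\newtheorem{proposition}[proposition]{Proposition}
\aliascntresetthe{proposition}
\newaliascnt{corollary}{theorem}
\newtheorem{corollary}[corollary]{Corollary}
\aliascntresetthe{corollary}
\theoremstyle{remark}
\newaliascnt{remark}{theorem}
\newtheorem{remark}[remark]{Remark}
\aliascntresetthe{remark}
\newaliascnt{question}{theorem}
\newtheorem{question}[question]{Question}
\aliascntresetthe{question}
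\newaliascnt{definition}{theorem}
\newtheorem{definition}[definition]{Definition}
\aliascntresetthe{definition}
\providecommand{\lemmaautorefname}{Lemma}
\providecommand{\propositionautorefname}{Proposition}
\providecommand{\corollaryautorefname}{Corollary}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\newcommand{\forces}{\math{\Vdash}}
\renewcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\BB}{\mathbb B}
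\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathscr F}
\newcommand{\1}{\mathds{1}}
\newcommand{\tup}[1]{\langle#1\rangle}
\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumerate-(1)}{\begin{enumerate}[label={\upshape (\arabic*)}, leftmargin=2pc]}{\end{enumerate}}

\title[How to know a model by its sets of ordinals]{How to know a model\\ by its sets of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Vop\v{e}nka and Balcar proved that a transitive model of $\ZFC$ is determined by its sets of ordinals: no other transitive model of $\ZF$ has the same ones. We settle the converse in its two natural forms. The first is true: the Axiom of Choice is equivalent to the statement that any two generic extensions with the same sets of ordinals are equal. The second is false: every model of $\ZFC$ has a symmetric extension in which the reals cannot be well-ordered, and which is nevertheless determined by its sets of ordinals. Any prescribed amount of Dependent Choice can be kept. Over this model every nontrivial forcing adds a set of ordinals, and sequential forcings are distributive, which answers a question of Karagila and Schilhan. A variant of the construction shows that, over $\ZFC$, the Leibniz--Mycielski axiom does not imply $V=\HOD$.
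\end{abstract}
\maketitle

\section{Introduction}
Under the Axiom of Choice every set is coded by a set of ordinals, and much of the theory of forcing and inner models rests on this fact. Vop\v{e}nka and Balcar \cite{VB} gave it a definitive form in 1967: if two transitive models of $\ZF$ have the same sets of ordinals, and one of them satisfies the Axiom of Choice, then they are equal. In particular, a forcing which adds anything at all to a model of $\ZFC$ adds a set of ordinals.

Jech \cite{Jech:1971} showed that the assumption of choice cannot simply be dropped, and Monro \cite{Monro} extended his result to higher types. Henle, Mathias, and Woodin \cite{HMW} proved that if $\omega\to(\omega)^\omega$ holds, then adding a Ramsey ultrafilter adds no sets of ordinals. Karagila and Schlicht \cite{KS} found the same phenomenon in Cohen's first model, where one can map the canonical Dedekind-finite set onto any infinite cardinal without adding a set of ordinals. They also determined exactly which Dedekind-finite sets can be given a Cohen subset without adding one.

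Each of these examples exploits a particular failure of choice, and one is led to suspect that any failure would do. That is, the Vop\v{e}nka--Balcar theorem ought to have a converse. The known generalisations of the theorem \cite{Monro,Karagila:2019,KS:KW} go in a different direction: they weaken choice to a Kinna--Wagner principle, and in return require the models to agree on iterated power sets of ordinals. We know of no earlier result on the converse.

In this paper we show that the answer depends on how the question is read. In \autoref{thm:converse} we prove that a model of $\ZF$ satisfies the Axiom of Choice if and only if its generic extensions are told apart by their sets of ordinals. So \emph{every} failure of choice produces two different models with the same sets of ordinals. But the model we started from need not be one of them. Our main result, \autoref{thm:main}, gives a model in which the reals cannot be well-ordered, while no other transitive model of $\ZF$, be it smaller, larger, or incomparable, has the same sets of ordinals. No large cardinals are used, and we may have $\DC_\kappa$ for any prescribed $\kappa$.

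The model is obtained from an iteration on which a large group acts. We keep adding Cohen reals to serve as codes for sets of translates of the generic, and the countable chain condition guarantees that no amount of coding will single out one translate. We also attach to certain reals ``signatures'', subsets of $\omega_1$ that cannot be forged, so that the codes can be recognised by anyone who knows the sets of ordinals. Several ingredients have precedents. Repeatedly adding generic codes for earlier objects goes back to Pincus \cite{Pincus}; see Holy and Schilhan \cite{HS} for a modern account. Models generated by a sequence of orbits of generic objects are studied by Shani \cite{Shani}. The signatures, developed in \autoref{sec:signing}, combine Harrington's idea \cite{Harrington} of defining a set of reals by adding witnesses for its members with colourings of pairs in the style of Galvin \cite{Galvin} and Roitman \cite{Roitman}.

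In \autoref{sec:applications} we give two applications. Karagila and Schilhan \cite{KS:seq} showed that the equivalence between adding no new sequences and distributivity can hold without choice, using Gitik's model, and asked whether large cardinals are needed for this. They are not. We also construct a model of $\ZFC+V\neq\HOD$ in which the universe has a parameter-free definable injection into the sets of ordinals.

\section{Preliminaries}\label{sec:prelim}
By a \emph{model} we mean a transitive model of $\ZF$. When generic filters are needed we assume, as usual, that the ground model $V$ is countable in some larger universe. A model $M$ is \emph{determined by its sets of ordinals} if every model with the same sets of ordinals is equal to $M$. Two such models have the same ordinals, and they have the same subsets of any set which has a well-ordering lying in both. If $V\subseteq M$ satisfies $\ZFC$ and $N$ contains all the sets of ordinals of $M$, then $V\subseteq N$, since every set in $V$ is recovered by the Mostowski collapse from a relation on an ordinal.

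A \emph{real} is an element of $\omega^\omega$, and $r\oplus r'$ is the real obtained by interleaving $r$ and $r'$. We write $q\leq p$ when $q$ is a stronger condition than $p$, and $\1$ for the weakest condition. The forcing $\Fn(X,Y)$ consists of the finite partial functions from $X$ to $Y$. If $X$ is Dedekind-finite, $\Fn(X,2)$ is the forcing $\Add(X,1)$ of \cite{KS}. The axiom $\DC_{<\lambda}$ asserts Dependent Choice for sequences of every length below $\lambda$.

\subsection{Symmetric extensions}
An automorphism $\pi$ of a forcing $\PP$ acts on names by $\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$. We have $(\pi\dot x)^{\pi G}=\dot x^G$, and $p\forces\varphi(\dot x)$ if and only if $\pi p\forces\varphi(\pi\dot x)$.

Let $\Gamma$ be a group acting on $\PP$ by automorphisms, and let $\sF$ be a filter of subgroups of $\Gamma$ which is closed under conjugation. A name is \emph{symmetric} if its stabiliser $\sym(\dot x)$ is in $\sF$, and $\HS$ is the class of hereditarily symmetric names. If $G$ is $V$-generic, the \emph{symmetric extension} $\{\dot x^G\mid\dot x\in\HS\}$ is a model between $V$ and $V[G]$. See Chapter~15 of \cite{Jech:ST}.

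\section{Adding a Cohen subset to a set which cannot be well-ordered}\label{sec:converse}
In this section $V$ is any model of $\ZF$. The following lemma is the combinatorial core of the ``finite decision property'' in Section~6 of \cite{KS}. We include a proof to make it clear that nothing is assumed about $X$.

\begin{lemma}\label{lemma:finite}
Let $\varphi$ be a statement in the forcing language of $\Fn(X,2)$. For every $k<\omega$, only finitely many conditions of size $k$ are minimal under inclusion among those forcing $\varphi$.
\end{lemma}
\begin{proof}
Suppose that the set $K$ of such conditions is infinite. Let $p$ be a condition of the largest possible size which is contained in infinitely many members of $K$. Note that $|p|<k$, and that each one-point extension of $p$ is contained in only finitely many members of $K$. So if $q\leq p$, then some member of $K$ extends $p$ and has domain disjoint from $\dom q\setminus\dom p$. This member is compatible with $q$. It follows that $p\forces\varphi$, contradicting the minimality of the members of $K$ which extend $p$.
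\end{proof}

\begin{corollary}\label{cor:local}
Suppose that $X$ can be linearly ordered and that $G\colon X\to2$ is $V$-generic for $\Fn(X,2)$. For every set of ordinals $x\in V[G]$ there is $Y\subseteq X$, well-orderable in $V$, such that $x$ belongs to every model containing $V$ and $G\restriction Y$.
\end{corollary}
\begin{proof}
Let $x=\dot x^G\subseteq\eta$, and for $\alpha<\eta$ let $K_\alpha$ be the set of minimal conditions forcing $\check\alpha\in\dot x$. Let $Y$ be the union of the domains of the conditions in $\bigcup_{\alpha<\eta}K_\alpha$. By \autoref{lemma:finite}, $Y$ is the union of a family of finite sets indexed by $\eta\times\omega$, so a linear order of $X$ yields a well-ordering of $Y$. Finally, $\alpha\in x$ if and only if some member of $K_\alpha$ is contained in $G\restriction Y$.
\end{proof}

\begin{theorem}\label{thm:converse}
The following are equivalent for a model $V$ of $\ZF$.
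\begin{enumerate-(a)}
\item\label{c:ac} The Axiom of Choice holds in $V$.
\item\label{c:det} Every generic extension of $V$ is determined by its sets of ordinals.
\item\label{c:two} Any two generic extensions of $V$ with the same sets of ordinals are equal.
\end{enumerate-(a)}
\end{theorem}
\begin{proof}
\ref{c:ac} $\implies$ \ref{c:det} is the Vop\v{e}nka--Balcar theorem, as forcing preserves choice, and \ref{c:det} $\implies$ \ref{c:two} is immediate.

\ref{c:two} $\implies$ \ref{c:ac}: Suppose that choice fails. Then there is an ordinal $\delta$ such that $X=\cP(\delta)$ cannot be well-ordered (Theorem~9.1 in \cite{Jech:AC}), and $X$ is linearly ordered lexicographically. Let $\QQ$ be the forcing whose conditions are the partial functions $X\to2$ with a well-orderable domain. No condition is total, so every condition has two incompatible extensions.

Let $Z,G\colon X\to2$ be given by a $V$-generic filter for $\QQ\times\Fn(X,2)$, and let $G'=G+Z$, the pointwise sum modulo $2$. Adding $Z$ is an automorphism of $\Fn(X,2)$ in $V[Z]$, so $G'$ is $V[Z]$-generic as well. In particular both $V[G]$ and $V[G']$ are generic extensions of $V$ by $\Fn(X,2)$.

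If $Y\subseteq X$ is well-orderable in $V$, then $Z\restriction Y\in V$ by density. Hence $G\restriction Y\in V[G']$ and $G'\restriction Y\in V[G]$. By \autoref{cor:local}, the two extensions have the same sets of ordinals. On the other hand, by the product lemma $Z$ is $\QQ$-generic over each of them, and so belongs to neither. Since $Z=G+G'$, neither extension contains the other.
\end{proof}

The forcing $\Fn(X,2)$ used here does add sets of ordinals, so the proof says nothing about $V$ itself. The next two sections show that this cannot be helped.

\section{Signing real numbers}\label{sec:signing}
We now assume that $V$ satisfies $\ZFC$. Our aim is to force so that a chosen set of reals becomes definable from a single colouring, even when the set is chosen gradually and includes reals added along the way.

The set of \emph{colours} is $\omega^{<\omega}\cup\{*\}$, where $*$ is a new symbol. Let $\EE$ be the forcing of finite partial functions from $[\omega_1]^2$ to the colours, and let $e$ denote the generic colouring. For a real $r$, put $T_r=\{r\restriction n\mid n<\omega\}$. A \emph{signature} for $r$ is an unbounded subset of $\omega_1$ in which no pair has its colour in $T_r$.

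For $T\subseteq\omega^{<\omega}$, let $\QQ(T)$ consist of those $f\in\Fn(\omega_1,\omega)$ such that $e(\alpha,\beta)\notin T$ whenever $\alpha\neq\beta$ and $f(\alpha)=f(\beta)$. A condition can always be extended to a new ordinal by using a new value, so the generic function is total. If $T=T_r$ and $\omega_1$ is preserved, one of its fibres is a signature for $r$. We call $\QQ(\varnothing)=\Fn(\omega_1,\omega)$ the \emph{free} factor, and by the real that it adds we mean the restriction of its generic function to $\omega$.

\begin{definition}
A \emph{signing iteration} is a finite support iteration $\tup{\PP_\xi\mid\xi\leq\lambda}$ with $\PP_0=\EE$, in which each iterand is forced to be a finite support product of factors, each of them either free or of the form $\QQ(T_r)$. In the latter case we say that $r$ is \emph{submitted} at that stage.
\end{definition}

\begin{theorem}\label{thm:signing}
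Every signing iteration is ccc. If $G\subseteq\PP_\lambda$ is $V$-generic, then a real has a signature in $V[G]$ if and only if it is submitted at some stage. A real submitted at stage $\xi$ has a signature in $V[G_{\xi+1}]$.
\end{theorem}

For the proof we put the conditions in a normal form. Fix for each $\xi$ a name for an enumeration of the factors at stage $\xi$ by an ordinal. A \emph{coordinate} is a pair $a=\tup{\xi,j}$, and $\dot T_a$ is a $\PP_\xi$-name for the set $T$ used in the $j$th factor, or for $\varnothing$ if there is no such factor. A condition $p$ is \emph{plain} if it is given by the following objects of $V$:
\begin{enumerate-(1)}
\item a finite set $v\subseteq\omega_1$ and a colouring $t$ of $[v]^2$, which is the $\EE$-part of $p$;
\item a finite set $d$ of coordinates and functions $f_a\colon v\to\omega$ for $a\in d$, which are the remaining entries of $p$.
\end{enumerate-(1)}
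Thus for $a=\tup{\xi,j}\in d$, the restriction $p\restriction\xi$ forces that there is a $j$th factor, and that $t(\alpha,\beta)\notin\dot T_a$ whenever $\alpha\neq\beta$ and $f_a(\alpha)=f_a(\beta)$.

Every condition has a plain extension, with $v$ including any given finite set. To see this, first use the usual induction on the largest stage in the support to get an extension all of whose entries are explicit finite functions. Then let $v$ contain all the countable ordinals mentioned, complete the $\EE$-part arbitrarily, and extend each function to $v$ using distinct new values.

A family of plain conditions is a \emph{sunflower} with centre $\tup{v^*,d^*}$ if any two of its members satisfy $v\cap v'=v^*$ and $d\cap d'=d^*$, have the same colouring on $[v^*]^2$, and have the same $f_a\restriction v^*$ for all $a\in d^*$. By the $\Delta$-system lemma, every uncountable family of plain conditions contains an uncountable sunflower. A \emph{cross pair} is a pair $\{\alpha,\beta\}$ with $\alpha\in v\setminus v^*$ and $\beta\in v'\setminus v^*$ coming from two different members.

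\begin{lemma}\label{lemma:amalgam}
Given a finite sunflower, assign to each cross pair either the colour $*$, or a colour $s$ such that some member of the sunflower forces $\check s\notin\dot T_a$ for all $a\in d^*$. Then the members have a common extension which gives the cross pairs these colours.
\end{lemma}
\begin{proof}
Let $q$ be the coordinatewise union of the members, with the assigned colours added to its $\EE$-part. All these unions are functions. We show by induction on $\xi$ that $q\restriction\xi$ is a condition extending the restrictions of all the members. Only successor steps need an argument, so let $a=\tup{\xi,j}$ be a coordinate of $q$. If $a\notin d^*$, then the entry of $q$ at $a$ comes from one member and there is nothing to check.

Suppose that $a\in d^*$, and that the entry at $a$ gives the same value to $\alpha\neq\beta$. If $\alpha$ and $\beta$ lie in the set $v$ of one member, the restriction of that member forces that their colour is not in $\dot T_a$. Otherwise they form a cross pair. Its colour is either $*$, which is never in $\dot T_a$, or else some member $p$ forces it out of $\dot T_a$. As $\dot T_a$ is a $\PP_\xi$-name, $p\restriction\xi$ forces this too. Hence $q\restriction\xi$ forces that the entry at $a$ is in $\QQ(\dot T_a)$.
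\end{proof}

\begin{proof}[Proof of \autoref{thm:signing}]
Any two members of a sunflower are compatible, by \autoref{lemma:amalgam} with all cross pairs coloured $*$. So the iteration is ccc. In particular $\omega_1$ is preserved, and submitted reals get signatures as described above.

Suppose that $p$ forces that $\dot r$ is a real which is never submitted, and that $\dot X$ is a signature for $\dot r$. Choose distinct ordinals $\alpha_\nu$ and plain conditions $p_\nu\leq p$, for $\nu<\omega_1$, such that $p_\nu\forces\check\alpha_\nu\in\dot X$ and $\alpha_\nu$ is in the set $v$ of $p_\nu$. Thinning out, we may assume that the $p_\nu$ form a sunflower with centre $\tup{v^*,d^*}$, and that no $\alpha_\nu$ is in $v^*$.

For each $a\in d^*$, $p$ forces that only finitely many initial segments of $\dot r$ are in $\dot T_a$. So there are $s\in\omega^{<\omega}$ and a plain condition $q$, whose data extend those of $p_0$, such that $q$ forces that $\check s\subseteq\dot r$ and that $\check s\notin\dot T_a$ for all $a\in d^*$. For all but finitely many $\nu$, the sets $v$ and $d$ of $p_\nu$ meet those of $q$ exactly in $v^*$ and $d^*$. Take two such indices $\nu\neq\nu'$. Then $\{q,p_\nu,p_{\nu'}\}$ is a sunflower with the same centre. Apply \autoref{lemma:amalgam}, giving the colour $s$ to $\{\alpha_\nu,\alpha_{\nu'}\}$ and $*$ to all other cross pairs. The resulting condition extends $p$ and forces that a pair from $\dot X$ has its colour in $T_{\dot r}$. This is a contradiction.
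\end{proof}

\section{A model determined by its sets of ordinals}\label{sec:model}
\begin{theorem}\label{thm:main}
Let $V$ be a model of $\ZFC$ and let $\lambda\geq\omega_2$ be regular in $V$. There is a symmetric extension $M$ of $V$, by a ccc forcing, with the following properties.
\begin{enumerate-(1)}
\item\label{m:dc} In $M$, $\DC_{<\lambda}$ holds and the reals cannot be well-ordered.
\item\label{m:union} In $M$, every set is the union of a well-ordered family of well-orderable sets of size ${<}\lambda$. Every set is also the union of an increasing $\lambda$-sequence of well-orderable sets.
\item\label{m:kw} In $M$, every set injects into $\delta\times\omega^\omega$ for some ordinal $\delta$.
\item\label{m:det} $M$ is determined by its sets of ordinals.
\end{enumerate-(1)}
\end{theorem}

The reason for wanting \ref{m:union} and \ref{m:kw} together is the next proposition. Property \ref{m:kw} alone would not do: it holds in Cohen's first model, which by \cite{KS} has proper extensions with the same sets of ordinals.

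\begin{proposition}\label{prop:maximal}
Let $M$ be a model in which every set is the union of a well-ordered family of well-orderable sets, and every set injects into the power set of an ordinal. If $N\supseteq M$ is a model with the same sets of ordinals, then $N=M$.
\end{proposition}
\begin{proof}
Otherwise let $y\in N\setminus M$ have minimal rank. Then $y\subseteq X$ for some $X\in M$, for example a rank initial segment of $M$. In $M$, write $X=\bigcup_{i<\delta}X_i$ with each $X_i$ well-orderable, and fix an injection $j\colon\cP(X)\to\cP(\eta)$ for some ordinal $\eta$. Each $y\cap X_i$ is in $M$, because $X_i$ has a well-ordering in $M$. So we can form, in $N$, the set
\[\{\tup{i,\beta}\in\delta\times\eta\mid\beta\in j(y\cap X_i)\}.\]
This set of pairs of ordinals is in $M$. Using $j$, we recover from it the sequence $\tup{y\cap X_i\mid i<\delta}$, and so $y\in M$.
\end{proof}

We turn to the construction. Let $\Gamma$ be the group of finite subsets of $\lambda$ under symmetric difference, and let $\Gamma_\xi=\{\gamma\in\Gamma\mid\gamma\cap\xi=\varnothing\}$. Let $\sigma\colon\omega\to\omega$ exchange $2n$ and $2n+1$ for every $n$. We define by recursion a signing iteration $\tup{\PP_\xi\mid\xi\leq\lambda}$, together with actions of $\Gamma$ on the $\PP_\xi$ which commute with restriction. We regard $\PP_\eta$ as a subset of $\PP_\xi$ for $\eta<\xi$. The action on $\PP_0=\EE$ is trivial, and at limit stages we take direct limits.

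Suppose that $\PP_\xi$ and the action on it are defined, and let $G_\xi\subseteq\PP_\xi$ be $V$-generic. For $\eta\leq\xi$ let $G_\eta=G_\xi\cap\PP_\eta$, and let
\[\Omega_\eta=\{\gamma G_\eta\mid\gamma\in\Gamma\}\]
be the set of its translates. In $V[G_\xi]$, let $\bS_\xi$ be the finite support product of the following factors.
\begin{enumerate-(a)}
\item For each $p\in\PP_\xi$, a free factor. We call the real that it adds $z_\xi(p)$.
\item For each $Y\subseteq\bigcup_{\eta\leq\xi}\Omega_\eta$ in $V[G_\xi]$, a free factor. We call the real that it adds $c_\xi(Y)$.
\item For each real $r$ of the form $z_\eta(p)\oplus c_\eta(\{H\})$, where $\eta<\xi$ and $p\in H\in\Omega_\eta$, the factor $\QQ(T_r)$.
\end{enumerate-(a)}
It is important that the factors in (b) and (c) are indexed by the sets $Y$ and the reals $r$ themselves, and not by names for them. We let $\PP_{\xi+1}=\PP_\xi\ast(\QQ(\varnothing)\times\dot\bS_\xi)$. Its conditions are triples $\tup{p,f,\dot q}$ with $p\in\PP_\xi$, $f\in\Fn(\omega_1,\omega)$ and $\1\forces\dot q\in\dot\bS_\xi$, where names which are forced to be equal are identified. Write $u_\xi$ for the generic function added by the extra free factor.

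To extend the action, we maintain the following hypothesis.
\begin{enumerate}[label={\upshape($\dagger$)}, leftmargin=2pc]
\item For all $\gamma\in\Gamma$, the filters $G_\xi$ and $\gamma G_\xi$ give the same colouring $e$, the same forcings $\bS_\eta$ for $\eta<\xi$, and the same generic filters on these forcings.
\end{enumerate}
The two filters also give the same model $V[G_\xi]$ and the same sets $\Omega_\eta$. By ($\dagger$) they therefore give the same $\bS_\xi$, which means that $\1\forces\gamma\dot\bS_\xi=\dot\bS_\xi$. So we can define an action on $\PP_{\xi+1}$ by
\[\gamma\tup{p,f,\dot q}=\begin{cases}\tup{\gamma p,\sigma\circ f,\gamma\dot q}&\text{if }\xi\in\gamma,\\ \tup{\gamma p,f,\gamma\dot q}&\text{if }\xi\notin\gamma.\end{cases}\]
Since $(\gamma\dot q)^{\gamma G_\xi}=\dot q^{G_\xi}$, the hypothesis ($\dagger$) holds at $\xi+1$. This completes the recursion.

In effect, $\gamma$ replaces $u_\eta$ by $\sigma\circ u_\eta$ for $\eta\in\gamma$ and leaves the other generic objects alone. The subgroup $\Gamma_\xi$ acts trivially on $\PP_\xi$, and
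\begin{equation}\label{eq:free}
\gamma G_\xi=\gamma'G_\xi\iff\gamma\cap\xi=\gamma'\cap\xi.
\end{equation}
In particular, $|\Omega_\xi|<\lambda$ in $V[G_\xi]$ for $\xi<\lambda$. By genericity, the reals added by the free factors are pairwise distinct.

Let $\PP=\PP_\lambda$, which is ccc by \autoref{thm:signing}, and let $G\subseteq\PP$ be $V$-generic. Let $\sF$ be the filter generated by $\{\Gamma_\xi\mid\xi<\lambda\}$. It is closed under conjugation as $\Gamma$ is abelian. We let $M$ be the resulting symmetric extension, and say that $\xi<\lambda$ is a \emph{support} for $\dot x$ if $\Gamma_\xi\subseteq\sym(\dot x)$.

Every $\PP_\xi$-name, for $\xi<\lambda$, is in $\HS$, so $V[G_\xi]\subseteq M$. The obvious name for $\vec\Omega=\tup{\Omega_\xi\mid\xi<\lambda}$ is fixed by all of $\Gamma$, so $\vec\Omega\in M$. By ($\dagger$), the functions $z_\xi$ and $c_\xi$ are obtained by interpreting fixed $\PP_{\xi+1}$-names by \emph{any} member of $\Omega_{\xi+1}$. Hence the sequences $\vec z=\tup{z_\xi\mid\xi<\lambda}$ and $\vec c=\tup{c_\xi\mid\xi<\lambda}$ are definable from $\vec\Omega$ and an element of $V$, and they too are in $M$.

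Since $\PP$ is ccc and $\lambda$ is regular, every bounded subset of $\lambda$ in $V[G]$ is in some $V[G_\xi]$ with $\xi<\lambda$. So every subset $Y\in V[G]$ of some $\Omega_\eta$ is in the domain of some $c_\xi$. Let $c(Y)=c_\xi(Y)$ for the least such $\xi$. Then $c$ is an injection into the reals, and $c\in M$.

If $\dot x\in\HS$ has support $\xi$ and $H=\gamma G_\xi\in\Omega_\xi$, we write
\[\dot x[H]=\dot x^{\gamma G}.\]
By \eqref{eq:free} this does not depend on the choice of $\gamma$. Of course, $\dot x[G_\xi]=\dot x^G$.

\begin{lemma}\label{lemma:evaluation}
Let $N$ be a model with $V\subseteq N$ and $\vec\Omega\in N$, and let $B\in V$ be a subset of $\HS$. The function $\tup{\dot x,\xi,H}\mapsto\dot x[H]$, defined when $\dot x\in B$ has support $\xi$ and $H\in\Omega_\xi$, belongs to $N$. In particular, $M\subseteq N$.
\end{lemma}
\begin{proof}
We may assume that $B$ contains every name appearing in one of its members. We claim that $\dot x[H]$ is the set of all $\dot y[H']$ such that, for some $p$ and some support $\eta\geq\xi$ for $\dot y$,
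\[\tup{p,\dot y}\in\dot x,\qquad p\in H'\in\Omega_\eta,\qquad H'\cap\PP_\xi=H.\]
Indeed, let $H=\gamma G_\xi$. A member of $\dot x^{\gamma G}$ has the form $\dot y^{\gamma G}$ with $\tup{p,\dot y}\in\dot x$ and $p\in\gamma G$, and we can take $H'=\gamma G_\eta$ for a large enough $\eta$. Conversely, if $H'=\gamma'G_\eta$ is as displayed, then $\gamma'G_\xi=H$, so $\dot y[H']=\dot y^{\gamma'G}\in\dot x^{\gamma'G}=\dot x[H]$.

The claim is a definition by recursion on the rank of $\dot x$, whose parameters are $\vec\Omega$ and elements of $V$. It can therefore be carried out in $N$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
\ref{m:dc}: Consider in $V[G]$ a sequence of length ${<}\lambda$ of elements of $M$. By the ccc, there is a set $B\subseteq\HS$ in $V$, of size ${<}\lambda$, containing a name for each term. The names in $B$ have a common support, so an enumeration of $B$ in $V$ gives an enumeration of their interpretations in $M$. The positions of our terms in this enumeration are coded by a bounded subset of $\lambda$, which is in $M$. So $M$ is closed under ${<}\lambda$-sequences in $V[G]$, and $\DC_{<\lambda}$ follows from choice in $V[G]$.

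The map $H\mapsto c(\{H\})$ injects $\bigcup_{\xi<\lambda}\Omega_\xi$ into the reals. To see that the reals cannot be well-ordered, it is enough to show that $\vec\Omega$ has no choice function in $M$. Suppose that $\dot h\in\HS$ names one and has support $\xi$. Let $\eta=\xi+\omega_1$, which is below $\lambda$. There are $p\in\PP$ and $\gamma\in\Gamma$ such that $p\forces\dot h(\check\eta)=\gamma\dot G_\eta$, where $\dot G_\eta$ is the canonical name for $G_\eta$. For $\beta\in\eta\setminus\xi$ let $\pi_\beta=\{\beta\}\in\Gamma_\xi$. Then
\[\pi_\beta p\forces\dot h(\check\eta)=\pi_\beta\gamma\dot G_\eta.\]
By \eqref{eq:free}, the names on the right are forced to be pairwise distinct. So the conditions $\pi_\beta p$ form an uncountable antichain, contradicting the ccc.

\ref{m:union}: Let $X=\dot X^G$ with $\dot X\in\HS$. In $V$, enumerate the names appearing in $\dot X$ as $\tup{\dot x_i\mid i<\delta}$, and choose a support $\xi_i$ for each. Define $F_i$ on $\Omega_{\xi_i}$ by $F_i(H)=\dot x_i[H]$. By \autoref{lemma:evaluation}, applied to $N=M$, the sequence $\tup{F_i\mid i<\delta}$ is in $M$. The sets $B_i=X\cap\rng F_i$ cover $X$, and each is well-orderable of size ${<}\lambda$. For the second statement, let $X_\xi=\bigcup\{B_i\mid\xi_i\leq\xi\}$. It is well-orderable in $M$, since $\bigcup_{\eta\leq\xi}\Omega_\eta$ has a well-ordering in $V[G_\xi]$.

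\ref{m:kw}: With the same notation, for $x\in X$ let $i$ be least such that $x\in\rng F_i$, and send $x$ to
\[\tup{i,\ c(\{H\in\Omega_{\xi_i}\mid F_i(H)=x\})}.\]
This map is in $M$. It is injective because $c$ is injective and the nonempty fibres of $F_i$ are pairwise distinct.

\ref{m:det}: Let $N$ be a model with the same sets of ordinals as $M$. Then $V\subseteq N$, and $N$ has the same reals as $M$. The colouring $e$ and the sequence $\vec z$ are in $M$ and are subsets of sets in $V$, so they are in $N$.

Let $S$ be the set of submitted reals. By \autoref{thm:signing}, each member of $S$ has a signature in some $V[G_{\xi+1}]\subseteq M$, and no other real has a signature in $V[G]$. So $S$ is the set of reals which have a signature in $M$, or equivalently in $N$. Therefore $S\in N$.

As the reals $z_\eta(p)$ are pairwise distinct, $z_\eta(p)\oplus r\in S$ if and only if $r=c_\eta(\{H\})$ for some $H$ with $p\in H\in\Omega_\eta$. As $c_\eta$ is injective, it follows that
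\begin{equation}\label{eq:decode}
\Omega_\eta=\bigl\{\{p\in\PP_\eta\mid z_\eta(p)\oplus r\in S\}\bigm| r\in\omega^\omega,\ z_\eta(\1)\oplus r\in S\bigr\}.
\end{equation}
Thus $\vec\Omega\in N$, and $M\subseteq N$ by \autoref{lemma:evaluation}. By \ref{m:union} and \ref{m:kw}, \autoref{prop:maximal} applies to $M$, and we conclude that $N=M$.
\end{proof}

A generic extension by an atomless forcing is a proper extension, so we get the following.
\begin{corollary}
The statement ``every atomless forcing adds a new set of ordinals'' does not imply the Axiom of Choice, provided that $\ZF$ is consistent. It does not even imply, together with $\DC$, that the reals can be well-ordered.\qed
\end{corollary}

\begin{remark}
By \autoref{thm:converse}, $M$ has two different generic extensions with the same sets of ordinals. So being determined by the sets of ordinals is not preserved by forcing, and the models in which it persists to every generic extension are exactly the models of $\ZFC$.
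\end{remark}

Although $\lambda$ can be as large as we like, choice for families indexed by $\lambda$ fails in $M$. Our method cannot avoid this, since \ref{m:union} together with choice for all well-ordered families implies the Axiom of Choice.
\begin{question}
Suppose that every well-ordered family of nonempty sets has a choice function, and that every atomless forcing adds a set of ordinals. Does the Axiom of Choice follow?
\end{question}

\section{Two applications}\label{sec:applications}
\subsection{Sequential forcings}
Following \cite{KS:seq}, a forcing is \emph{${\leq}|X|$-sequential} if it adds no new functions from $X$ into the ground model, and \emph{${\leq}|X|$-distributive} if every family of dense open sets indexed by $X$ has a dense intersection. The second property implies the first in $\ZF$. In $\ZFC$ they are equivalent for separative forcings.\footnote{Separativity is needed even there: the forcing $\tup{\omega,\geq}$ adds nothing, and is not ${\leq}\omega$-distributive.} Karagila and Schilhan proved that the equivalence can fail in $\ZF$, and that it holds in Gitik's model. They left open whether it can hold in the absence of choice without assuming the consistency of large cardinals.

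\begin{theorem}
In the model $M$ of \autoref{thm:main}, for every set $X$, every separative ${\leq}|X|$-sequential forcing is ${\leq}|X|$-distributive.
\end{theorem}
\begin{proof}
Let $\QQ\in M$ be such a forcing, let $\tup{D_x\mid x\in X}\in M$ be a family of dense open sets, and let $K\subseteq\QQ$ be any $M$-generic filter. It is enough to find a function $h\in M$ with $\varnothing\neq h(x)\subseteq K\cap D_x$ for all $x\in X$. For then some $q\in K$ forces that every member of every $h(x)$ is in the generic filter. By separativity $q$ extends all of these conditions, so $q\in\bigcap_{x\in X}D_x$. As $K$ was arbitrary, the intersection is dense.

Suppose first that $X$ is well-orderable of size ${<}\lambda$. By \ref{m:union}, write $\QQ$ as an increasing union of well-orderable sets $Q_\xi$, for $\xi<\lambda$. The function sending $x$ to the least $\xi$ such that $K\cap D_x\cap Q_\xi\neq\varnothing$ is in $M$, so it is bounded by some $\xi^*<\lambda$. Fix a well-ordering of $Q_{\xi^*}$ in $M$, and let $h(x)$ be the singleton of the least member of $K\cap D_x\cap Q_{\xi^*}$. Then $h\in M$, as $\QQ$ is ${\leq}|X|$-sequential.

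In the remaining case $X$ maps onto $\lambda$ in $M$. This is clear if $X$ is well-orderable. If it is not, then a presentation of $X$ as an increasing $\lambda$-union of well-orderable sets acquires new elements at unboundedly many stages, and this gives the map. Consequently $\QQ$ adds no subsets to well-orderable sets of size ${<}\lambda$. By \ref{m:union}, write $\QQ=\bigcup_{i<\delta}B_i$ with each $B_i$ such a set. Let $h(x)=K\cap D_x\cap B_i$ for the least $i$ which makes this set nonempty. Each value of $h$ is in $M$, and therefore $h\in M$.
\end{proof}

\subsection{The Leibniz--Mycielski axiom}
This axiom says that any two distinct sets are distinguished by a formula without parameters in some $V_\alpha$. Enayat \cite{Enayat} proved that it is equivalent to the existence of a parameter-free definable injection of the universe into the sets of ordinals. It follows from $V=\HOD$, and by a theorem of Solovay, presented in \cite{Enayat}, it does not imply the Axiom of Choice. To our knowledge it has remained open whether it implies $V=\HOD$ when choice is assumed.

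We use the following result of Reitz \cite{Reitz}. Over a model of $\ZFC$, for every regular $\theta$, there is a ${<}\theta$-closed class forcing which preserves $\ZFC$ and forces that every set of ordinals is coded, arbitrarily high up, in the pattern of successes and failures of the Generalised Continuum Hypothesis.

\begin{theorem}
If $\ZF$ is consistent, then so is $\ZFC$ together with the Leibniz--Mycielski axiom and $V\neq\HOD$.
\end{theorem}
\begin{proof}
Carry out the construction of \autoref{sec:model} over $L$ with $\lambda=\omega_2$, but now letting $\Gamma$ consist of the finite subsets of $\omega_1$ only. The definitions of $\PP$, $\vec\Omega$, $\vec z$ and $c$ are unchanged, and ($\dagger$), \eqref{eq:free} and \eqref{eq:decode} hold with the same proofs. Let $\Omega=\{\gamma G\mid\gamma\in\Gamma\}$. By \eqref{eq:free}, $\Omega$ consists of the filters on $\PP$ whose restriction to each $\PP_\xi$ is in $\Omega_\xi$, and restriction is a bijection from $\Omega$ onto $\Omega_{\omega_1}$. So $c$ induces an injection $\bar c\colon\cP(\Omega)\to\omega^\omega$ in $L[G]$.

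Let $a$ be a set of ordinals coding $e$ and $\vec z$ in a way fixed in $L$. By \autoref{thm:signing} and \eqref{eq:decode}, $\Omega$ and $\bar c$ are definable from $a$, $\cP(\omega_1)$, and elements of $L$. By ($\dagger$), $\Gamma$ fixes pointwise the complete subalgebra generated by the name for $a$ in the Boolean completion of $\PP$. So $L[G]$ is an extension of $L[a]$ by a ccc quotient algebra $\BB$, on which $\Gamma$ acts.

Take a regular $\theta>|\BB|$, with $\theta>\omega_2$. Let $K$ be $L[G]$-generic for Reitz's ${<}\theta$-closed forcing as computed in $L[a]$, and let $W=L[a][K]$. By the product lemma, $W[G]$ is a generic extension of $W$ by $\BB$. By closure, $\BB$ is still ccc in $W$, and $W[G]$ has the same subsets of $\omega_1$, and of $\Omega$, as $L[G]$. A set forcing does not change the continuum function on a tail. So in $W[G]$ the class $W$ is definable and has a definable well-ordering, given by the least location of a code above a fixed ordinal. In particular $a$, $\Omega$ and $\bar c$ are ordinal definable in $W[G]$.

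Given $x\in W[G]$, let $\dot x$ be the least $\PP$-name in $W$ such that $x=\dot x^H$ for some $H\in\Omega$. Send $x$ to the pair consisting of the position of $\dot x$ in the well-ordering and the real $\bar c(\{H\in\Omega\mid\dot x^H=x\})$. This is an injection of $W[G]$ into $\Ord\times\omega^\omega$, definable from an ordinal. Taking the least ordinal for which the definition gives an injection removes the parameter. So the Leibniz--Mycielski axiom holds.

Finally, suppose that $G$ is ordinal definable in $W[G]$. Then some $p\in\BB$ forces over $W$ that $\dot G$ is the unique set satisfying a certain formula with ordinal parameters. For each $\gamma\in\Gamma$, the condition $\gamma p$ forces the same about $\gamma\dot G$. By \eqref{eq:free} these conditions form an uncountable antichain, which is impossible. Hence $W[G]\models V\neq\HOD$.
\end{proof}

Our results leave open the corresponding problem one level down, where sets of ordinals are replaced by reals.
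\begin{question}
Is it consistent with $\ZF$ that every atomless forcing adds a real?
\end{question}

\end{document}
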